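\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\sF{{\mathscr{F}}}
\newcommand\sG{{\mathscr{G}}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\tang}{tang}

\title[Log canonical foliation singularities: a short proof]
{A short proof of the classification of log canonical foliation
singularities on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65, Secondary 32M25, 14B05.}

\begin{document}

\begin{abstract}
We give a short proof of Y.-A. Chen's classification of the minimal
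resolutions of log canonical foliation singularities on surfaces.
Minus the log discrepancy of one exceptional curve is written as a sum of
non-negative terms, and the list is read off from the vanishing of these
terms.
\end{abstract}

\maketitle

\section*{Introduction}

Log canonical singularities are basic to the minimal model program, and in
dimension two they can be listed by their resolution graphs.
(See \cite{Ale92} or \cite[Section 4.1]{KM98}.)
McQuillan carried the notion over to foliations and described the canonical
foliation singularities on surfaces \cite[Fact I.2.4]{McQ08}.
The log canonical case was settled by Chen \cite[Theorem 0.1]{Che23}.
Later, Liu, Meng, and Xie gave a detailed proof of a version for numerically
log canonical triples \cite[Section 3]{LMX23}, and Xu treated the adjoint
divisors $K_\sF+\epsilon K_X$ by peeling chains off the exceptional divisor
\cite{Xu25}.

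The purpose of this paper is to give a short proof of Chen's theorem.
(See Definition~\ref{curves} for the terminology, and also
Theorem~\ref{main}.)

\begin{thm}[Chen]\label{intro}
Let $p$ be a log canonical singularity of a foliated surface $(X,\sF)$, and
let $E$ be the exceptional divisor of its minimal resolution
$\pi:(Y,\sG)\to(X,\sF)$. If $E$ is not empty, it is one of the following.
\begin{enumerate}
\item A $\sG$-chain.
\item A chain of three invariant curves: a bad tail between two
$(-1)$-$\sG$-curves of self-intersection $-2$.
\item A chain of $(-2)$-$\sG$-curves.
\item A dihedral configuration: the three curves of \textup{(2)}, together
with a chain of $(-2)$-$\sG$-curves attached by one end to the bad tail.
\item An elliptic Gorenstein leaf.
\item A chain with a unique non-invariant curve. This curve has tangency
order zero, and the curves on either side of it, if any, form a $\sG$-chain.
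\item A star-shaped configuration whose center $E_0$ is non-invariant of
tangency order zero. Each branch is a $\sG$-chain whose first curve has
intersection number one with $E_0$.
\end{enumerate}
The singularity is terminal in case \textup{(1)} and canonical in cases
\textup{(1)--(5)}.
\end{thm}

Let $\D$ be the non-invariant part of $E$. The proof in \cite{Che23} has
twenty steps. It constructs an auxiliary $\bQ$-divisor, compares it with
$K_\sG+\D$ on each kind of vertex, and then sorts the graphs by their forks,
excluding unwanted ones in turn by the separatrix theorem.

We use two inequalities instead. Call a component of $E$ \emph{central} if it
is non-invariant or if $K_\sG+\D$ has positive degree on it. The first
inequality, \eqref{sum}, says that the log discrepancy of one central curve is
non-negative. It determines all central curves at once, and it is the only use
of log canonicity. The second, \eqref{count}, shows that there is only one
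central curve. No discussion of forks is needed, and one-vertex graphs need no
separate treatment. From foliation theory we quote only the index formulas and
the local description of reduced singularities and of a blowup.

Several ideas come from earlier work. From \cite{Che23} we keep the divisor
$K_\sG+\D$ and the comparison of $s-1$ with $s/2$ at a curve carrying $s$
chains. Chains and their tails go back to \cite{McQ08}; see also
\cite[Chapter 8]{Bru15}. Computing a discrepancy from the inverse of the
intersection matrix is classical, as in \cite{Ale92}. Lemma~\ref{bound} is a
numerical substitute for the separatrix theorem. We prove it in full, by the
linear algebra that underlies the proofs of that theorem in
\cite{Cam88,Seb97,Tom99}.

\section{Preliminaries}

The ground field is $\bC$, and surfaces are normal two-dimensional algebraic
spaces. Curves are reduced, and we identify a curve with the sum of its
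irreducible components.

\subsection{Foliations on surfaces}

A \emph{foliation} on a surface $X$ is a saturated subsheaf
$\sF\cong\mathcal O_X(-K_\sF)$ of $T_X$ of rank one. Let $f:Y\to X$ be a
proper birational morphism and $\sG$ the induced foliation. For a prime
divisor $C$ on $Y$, the \emph{discrepancy} $a(C,\sF)$ is the coefficient of
$C$ in $K_\sG-f^*K_\sF$. Here $f^*$ is Mumford's numerical pullback, so
$K_\sF$ need not be $\bQ$-Cartier. Put $\varepsilon(C)=0$ if $C$ is
$\sG$-invariant and $\varepsilon(C)=1$ if not. A point $p\in X$ is
\emph{terminal}, \emph{canonical}, or \emph{log canonical} if $a(C,\sF)$ is
respectively $>0$, $\geq0$, or $\geq-\varepsilon(C)$ for all $f$ and all $C$
with $f(C)=p$.

On a smooth surface, a foliation is locally generated by a vector field with
isolated zeros, which are its singularities. A singularity is \emph{reduced}
if the eigenvalues of the linear part can be ordered as $\alpha,\beta$ with
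$\alpha\neq0$ and $\beta/\alpha\notin\bQ_{>0}$. It is then a
\emph{saddle-node} if $\beta=0$ and \emph{non-degenerate} otherwise.

\subsection{Indices on foliated surfaces}

Let $\sG$ be a foliation with reduced singularities on a smooth surface.
Near a point $q=(0,0)$ of a smooth invariant branch $B=\{y=0\}$, write a
generator as $P\partial_x+yQ\partial_y$, and set
\[
\Z(B,q)=\operatorname{ord}_{x=0}P(x,0),\qquad
\CS(B,q)=\operatorname{Res}_{x=0}\frac{Q(x,0)}{P(x,0)}\,dx.
\]
A regular point of $\sG$ lies on a unique invariant branch, which is smooth,
and both indices vanish there.

\begin{prop}[{\cite[Chapter 1 and pp.~30--31]{Bru15}}]\label{local}
A reduced singularity lies on at most two invariant branches, and these are
smooth and transverse.
\begin{enumerate}
\item At a non-degenerate singularity there are two branches. Both have
$\Z=1$, and the product of their indices $\CS$ is $1$.
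\item At a saddle-node there is a \emph{strong} branch, with $\Z=1$ and
$\CS=0$. The other branch, if it exists, has $\Z\geq2$.
\end{enumerate}
\end{prop}

Thus a compact invariant curve $S$ is at worst nodal, and its nodes are
singularities of $\sG$. At a node $q$ with branches $B$ and $B'$, the index of
$S$ is $\Z(S,q)=\Z(B,q)+\Z(B',q)-2$. By Proposition~\ref{local},
\begin{equation}\label{Zsign}
\Z(S,q)\ \begin{cases}
=0 & \text{at regular points of $\sG$ and non-degenerate nodes of $S$,}\\
\geq1 & \text{at all other points of $S$.}
\end{cases}
\end{equation}
We put $\Z(S)=\sum_q\Z(S,q)$. The \emph{tangency order} of a compact
irreducible non-invariant curve $C$ is
$\tang(C)=\sum_q\dim\mathcal O_q/(h,v(h))\geq0$, where $h$ is a local equation
of $C$ and $v$ is a local generator of $\sG$.

\begin{thm}[{\cite[Propositions 2.2, 2.3 and Theorem 3.2]{Bru15}}]\label{index}
The following formulas hold for compact curves.
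\begin{enumerate}
\item $(K_\sG+C)\cdot C=\tang(C)$ if $C$ is irreducible and non-invariant.
\item $K_\sG\cdot S=\Z(S)+2p_a(S)-2$ if all components of $S$ are invariant.
\item \textup{(Camacho--Sad \cite{CS82})} $C^2=\sum_q\CS(C,q)$ if $C$ is
smooth and invariant.
\end{enumerate}
\end{thm}

\subsection{Minimal resolutions of foliated surfaces}\label{res}

A \emph{resolution} of $(X,\sF)$ is a proper birational morphism from a smooth
surface on which the induced foliation has reduced singularities. It is
\emph{minimal} if every resolution factors through it.

We recall the effect of a blowup $\sigma:(Y,\sG)\to(Y',\sG')$ at a smooth
point $q$ of $Y'$, which is seen by substituting $y=tx$
(cf.~\cite[Chapters 1 and 2]{Bru15}). Let $C$ be the exceptional curve and let
$v$ generate $\sG'$ at $q$.
\begin{enumerate}[(a)]
\item If $v(q)\neq0$, then $K_\sG=\sigma^*K_{\sG'}+C$, and $C$ carries a
single singularity, which is reduced.
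\item If $v(q)=0$, then $v$ lifts to a holomorphic vector field $\tilde v$,
and $K_\sG=\sigma^*K_{\sG'}-mC$, where $m\geq0$ is the order of $\tilde v$
along $C$. The zeros of $\tilde v$ on $C=\bP(T_qY')$ are the eigenlines of the
linear part of $v$. If its eigenvalues $\alpha,\beta$ are distinct, then the
eigenvalues of $\tilde v$ at the two zeros are $(\alpha,\beta-\alpha)$ and
$(\beta,\alpha-\beta)$.
\end{enumerate}
In particular, if $\sG'$ has reduced singularities, then so does $\sG$, and
$K_\sG\geq\sigma^*K_{\sG'}$.

\subsection{Dual graphs}

The \emph{dual graph} of a compact curve on a smooth surface has one vertex
for each component, and $C\cdot C'$ edges between distinct components $C$ and
$C'$. We call the curve a \emph{tree}, a \emph{chain}, or a \emph{cycle} if
its graph is a tree, a path, or a cycle of length at least two. A tree is
\emph{star-shaped} if exactly one vertex, its center, has degree at least
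three.

The exceptional divisor $E$ of a resolution of a normal surface germ is
connected, and its intersection matrix is negative definite
\cite[Lemma 3.40]{KM98}. So for each component $R$ there is a unique
$\bQ$-divisor $W_R$ supported on $E$ such that
\[
W_R\cdot R=-1,\qquad W_R\cdot C=0\quad\text{for all other components $C$.}
\]
The next fact is standard.

\begin{lem}\label{positive}
Every component of $E$ has positive coefficient in $W_R$.
\end{lem}

\begin{proof}
Write $W_R=W^+-W^-$ with $W^\pm$ effective and without common components. Then
$0\geq W_R\cdot W^-\geq-(W^-)^2$, so $W^-=0$. If some coefficient vanished,
then by connectedness a component $C$ outside the support of $W_R$ would meet
this support, giving $W_R\cdot C>0$.
\end{proof}

\section{Classification}

Throughout this section, $\pi:(Y,\sG)\to(X,\sF)$ is the minimal resolution of
a germ $(X,\sF,p)$, and $E\neq\emptyset$ is its exceptional divisor. The
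following terms are those of \cite{McQ08,Bru15,Che23}.

\begin{defn}\label{curves}
\leavevmode
\begin{enumerate}
\item For $k=1,2$, a \emph{$(-k)$-$\sG$-curve} is a smooth rational invariant
curve $C$ with $\Z(C)=k$, that is, with $K_\sG\cdot C=k-2$.
\item A \emph{$\sG$-chain} is a chain $C_1+\dots+C_n$ on which all
singularities of $\sG$ are non-degenerate, such that all $C_i^2\leq-2$, the
\emph{first curve} $C_1$ is a $(-1)$-$\sG$-curve, and the others are
$(-2)$-$\sG$-curves.
\item A \emph{bad tail} is a smooth rational invariant curve $C$ with
$\Z(C)=3$ and $C^2\leq-2$ which meets two $(-1)$-$\sG$-curves of
self-intersection $-2$.
\item An \emph{elliptic Gorenstein leaf} is a cycle of $(-2)$-$\sG$-curves, or
an irreducible rational invariant curve with one node and $\Z=0$.
\end{enumerate}
\end{defn}

We begin with three lemmas, in which nothing is assumed about discrepancies.

\begin{lem}\label{bound}
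Every connected invariant curve $S\subset E$ satisfies $K_\sG\cdot S\geq-1$.
If equality holds, then $S$ is a tree of smooth rational curves and contains
no saddle-node.
\end{lem}

\begin{proof}
Suppose $K_\sG\cdot S<0$. By \eqref{Zsign} and Theorem~\ref{index}(2), we have
$p_a(S)=0$ and $0\leq\Z(S)\leq1$. In particular $S$ is a tree of smooth
rational curves. We must exclude two cases.

If $\Z(S)=0$, put $S'=S$. If $\Z(S)=1$ and $S$ contains a saddle-node $q$,
then $q$ accounts for all of $\Z(S)$, and $S$ contains the strong branch at
$q$. Put $S'=S$ if $S$ is smooth at $q$. Otherwise cut $S$ at $q$, and let
$S'$ be the half containing the strong branch.

In both cases, \eqref{Zsign} and Proposition~\ref{local} show that the nodes
of the tree $S'$ are non-degenerate and that $\CS$ vanishes at all its other
points. Moving outwards from one component, choose numbers $y_C\in\bC^*$ for
the components $C$ of $S'$ so that
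\[
y_{D}=-\CS(C,C\cap D)\,y_C\qquad\text{whenever $D\neq C$ meets $C$.}
\]
This is possible because the two indices at a node are reciprocal. By the
Camacho--Sad formula, each component $C$ of $S'$ satisfies
\[
\Big(\sum_Dy_DD\Big)\cdot C=y_C\Big(C^2-\sum_q\CS(C,q)\Big)=0.
\]
But the intersection matrix of $S'$ is negative definite, hence invertible.
This is a contradiction.
\end{proof}

\begin{lem}\label{minimal}
If $C\subset E$ is a $(-1)$- or $(-2)$-$\sG$-curve containing no saddle-node,
then $C^2\leq-2$.
\end{lem}

\begin{proof}
Otherwise $C^2=-1$, and we contract $C$ to a smooth point $q$. We use
subsection~\ref{res}. If $K_\sG\cdot C=-1$, we are in case (a), so $q$ is a
regular point of the foliation. If $K_\sG\cdot C=0$, we are in case (b) with
$m=0$. Since $C$ carries exactly two singularities, both non-degenerate, the
eigenvalues $\alpha,\beta$ at $q$ are distinct and non-zero. If $\beta/\alpha$
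were a positive rational number, say greater than $1$, then
$(\beta-\alpha)/\alpha\in\bQ_{>0}$, whereas $\sG$ has reduced singularities.
So $q$ is reduced. Either way, this contradicts the minimality of $\pi$.
\end{proof}

\begin{lem}\label{arms}
Let $S\subset E$ be a connected invariant curve with $K_\sG\cdot C\leq0$ for
each component $C$. If $K_\sG\cdot L<0$ for some component $L$, then $S$ is a
$\sG$-chain with first curve $L$. Otherwise $S$ is a chain of
$(-2)$-$\sG$-curves or an elliptic Gorenstein leaf.
\end{lem}

\begin{proof}
Each component satisfies $\Z(C)+2p_a(C)\leq2$. If $C$ is singular, then it is
rational with one node and $\Z(C)=0$. By \eqref{Zsign} it meets no other
invariant curve, so $S=C$ is an elliptic Gorenstein leaf.

Suppose all components $C$ are smooth. As $C^2\neq0$, the Camacho--Sad formula
gives a singularity on $C$, so $C$ is a $(-1)$- or $(-2)$-$\sG$-curve. Its
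degree in the dual graph of $S$ is at most $\Z(C)\leq2$. Hence $S$ is a chain
or a cycle, which proves the last assertion. If $K_\sG\cdot L<0$, then
$\Z(L)=1$, so $S$ is a chain starting at $L$. Lemma~\ref{bound} forces
$K_\sG\cdot S=-1$. Thus the other components are $(-2)$-$\sG$-curves and $S$
contains no saddle-node. Now apply Lemma~\ref{minimal}.
\end{proof}

Let $\D$ be the sum of the non-invariant components of $E$, and write
\[
K_\sG+\D=\pi^*K_\sF+A,\qquad A=\sum_Ca_CC,
\]
so that $a_C=a(C,\sF)+\varepsilon(C)$. For a curve $S\subset E$, put
\[
d(S)=(K_\sG+\D)\cdot S=A\cdot S\in\mathbb Z.
\]
A component $V$ of $E$ is \emph{central} if it is non-invariant or $d(V)>0$.
If $p$ is log canonical, then all $a_C\geq0$. Hence the following statement
contains Theorem~\ref{intro}.

\begin{thm}\label{main}
Suppose that $E$ has no central curve, or that $a_R\geq0$ for at least one
central curve $R$. Then $E$ is of one of the types \textup{(1)--(7)} of
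Theorem~\ref{intro}. Moreover, $p$ is terminal for type \textup{(1)} and
canonical for types \textup{(1)--(5)}.
\end{thm}

\begin{proof}
The connected components of the union of the non-central curves will be called
\emph{arms}. A non-central curve $C$ is invariant with
$K_\sG\cdot C\leq d(C)\leq0$, so Lemma~\ref{arms} applies to every arm. If
there is no central curve, then $E$ is an arm, hence of type (1), (3), or (5).

In Steps 1--4, fix a central curve $R$ with $a_R\geq0$, and write
$W_R=\sum x_CC$. All $x_C$ are positive by Lemma~\ref{positive}. Call a
component $L$ \emph{negative} if $d(L)<0$. A negative curve is not central,
because every non-invariant component $V$ satisfies
\begin{equation}\label{noninv}
d(V)=\tang(V)+(\D-V)\cdot V\geq0.
\end{equation}

\medskip\noindent\textbf{Step 1.}
\emph{Claim. The arm $\G$ containing a negative curve $L$ is a $\sG$-chain
with first curve $L$. It meets exactly one further component $V$ of $E$,
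called the tail of $L$, which is invariant and central. We have
$x_L\leq x_V/2$, with equality only if $\G=L$ and $L^2=-2$.}

\smallskip
By Lemma~\ref{arms}, $\G=C_1+\dots+C_n$ is a $\sG$-chain with $C_1=L$. From
$d(C_1)<0$ and $d(C_i)\leq0$ we get $\D\cdot\G=0$. Apart from its nodes, $\G$
contains just one singularity of $\sG$, which lies on $C_n$. As $E\neq\G$ is
connected, $\G$ meets the rest of $E$ exactly at this point, transversally, in
an invariant curve $V$. This curve is central because it is not in the arm.

Put $x_0=0$, $x_i=x_{C_i}$, and $x_{n+1}=x_V$. The equations $W_R\cdot C_i=0$
read
\[
x_{i-1}+x_{i+1}=-C_i^2\,x_i\geq2x_i\qquad(1\leq i\leq n).
\]
So the differences $x_{i+1}-x_i$ do not decrease, and
$x_V\geq(n+1)x_L\geq2x_L$. Equality requires $n=1$ and $L^2=-2$.

\medskip\noindent\textbf{Step 2.}
\emph{Claim. The non-invariant components are pairwise disjoint and have
tangency order zero. Each invariant central curve $V$ has $d(V)=1$ and is the
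tail of exactly two negative curves. Each of these two is a whole arm and has
self-intersection $-2$.}

\smallskip
We compute $A\cdot W_R$ in two ways. Negative curves have $d=-1$, and the
other non-central curves have $d=0$. Grouping the negative curves by their
tails, we obtain
\begin{equation}\label{sum}
0\geq-a_R=\sum_Cd(C)\,x_C
=\sum_{V\text{ central}}\Big(d(V)\,x_V-\sum_{L\text{ with tail }V}x_L\Big).
\end{equation}
If $V$ is non-invariant, it is not a tail, and its summand is non-negative by
\eqref{noninv}. Let $V$ be invariant and the tail of $s\geq0$ negative curves.
Their arms are $s$ distinct $\sG$-chains, and Lemma~\ref{bound} for the union
of $V$ with these arms gives $K_\sG\cdot V-s\geq-1$. Thus
\[
d(V)\geq s-1\qquad\text{and}\qquad d(V)\geq1.
\]
Adding these gives $d(V)\geq s/2$, with equality only if $s=2$ and $d(V)=1$.
By Step 1, the summand of $V$ is at least $(d(V)-s/2)\,x_V\geq0$.

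Hence every summand on the right of \eqref{sum} vanishes. The claim follows
from \eqref{noninv} and the cases of equality just noted here and in Step 1.

\medskip\noindent\textbf{Step 3.}
\emph{Claim. If a connected component $T$ of the invariant curve $E-\D$
contains $b(T)$ central curves, then $d(T)=-b(T)$ and}
\begin{equation}\label{count}
b(T)+\D\cdot T\leq1.
\end{equation}

A negative curve lies in $T$ if and only if its tail does. So Step 2 gives
$d(T)=b(T)-2b(T)$. By Lemma~\ref{bound},
$-1\leq K_\sG\cdot T=-b(T)-\D\cdot T$.

\medskip\noindent\textbf{Step 4.}
\emph{Claim. $E$ is of type \textup{(6)} or \textup{(7)} if $\D\neq0$, and of
type \textup{(2)} or \textup{(4)} if $\D=0$.}

\smallskip
Suppose $\D\neq0$. As $E$ is connected, every $T$ meets $\D$, so
\eqref{count} gives $\D\cdot T=1$ and $b(T)=0$. The components of $\D$ are
disjoint and no $T$ joins two of them. Hence $\D$ is a single curve $E_0$, of
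tangency order zero. Each $T$ is an arm without negative curves, so
$K_\sG\cdot C=-E_0\cdot C$ for its components $C$. By Lemma~\ref{arms}, $T$ is
a $\sG$-chain whose first curve is the one meeting $E_0$. This is type (6) if
there are at most two arms, and type (7) otherwise.

Suppose $\D=0$. Then $T=E$, so $R$ is the only central curve and
$K_\sG\cdot E=-1$. By Lemma~\ref{bound}, $E$ is a tree of smooth rational
curves. By Step 2, $K_\sG\cdot R=1$, so $\Z(R)=3$, and $R$ meets two arms
$L_1,L_2$ which are $(-1)$-$\sG$-curves of self-intersection $-2$. Since
\[
0>(2R+L_1+L_2)^2=4R^2+4,
\]
the curve $R$ is a bad tail. Every arm meets $R$, and $\Z(R)=3$ leaves room
for at most one more. If there is none, we have type (2). A third arm has no
negative curve, so it is a chain of $(-2)$-$\sG$-curves by Lemma~\ref{arms}.
These have at most two neighbors each, so it is attached to $R$ by an end.
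This is type (4).

\medskip\noindent\textbf{Step 5.}
\emph{Claim. Types \textup{(1)--(5)} are canonical, and type \textup{(1)} is
terminal.}

\smallskip
Here $\D=0$, and $A$ is determined by the numbers $K_\sG\cdot C$. Thus
$A=W_{C_1}$ for a $\sG$-chain with first curve $C_1$,
$A=\frac12(L_1+L_2)$ for types (2) and (4), and $A=0$ for types (3) and (5).
Any divisor over $p$ appears on some sequence of blowups
$\mu:(Y_1,\sG_1)\to(Y,\sG)$, and subsection~\ref{res} gives
\[
K_{\sG_1}-\mu^*\pi^*K_\sF\geq\mu^*A\geq0.
\]
For type (1), the support of $A$ is all of $E$ by Lemma~\ref{positive}, so
every divisor over $p$ has positive discrepancy.
\end{proof}

\end{document}
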